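\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[equation]{Remark}

\newcommand\ed{\operatorname{ed}}
\newcommand\trdeg{\operatorname{trdeg}}
\newcommand\ord{\operatorname{ord}}
\newcommand\rH{\mathrm{H}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}
\title[Fields of definition of general type]{Generic torsors of abelian
varieties with fields of definition of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every positive characteristic, the function field of a surface of
general type can be algebraically closed in a rational function field in
three variables. We deduce that generic torsors under an abelian variety
have fields of definition which are of least transcendence degree,
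relatively algebraically closed, and of general type.
\end{abstract}
\maketitle

Let $G$ be an algebraic group over a field $k$, let $K/k$ be an
extension, and let $\xi\in\rH^1(K,G)$ be the class of an fppf torsor. An
intermediate field $K_0$ is a \emph{field of definition} of $\xi$ if $\xi$
comes from $\rH^1(K_0,G)$. The least value of $\trdeg_kK_0$ is the
\emph{essential dimension} $\ed\xi$. Its supremum over all $K$ and $\xi$
is written $\ed G$.

For a non-zero abelian variety $A$, Brosnan~\cite{Br} showed that
$\ed A=2\dim A$ when $k=\CC$, and Brosnan and Sreekantan~\cite{BS} showed
that $\ed A=+\infty$ when $k$ is a number field. When $k$ is algebraically
closed of characteristic $p$, it is not known whether $\ed A$ is finite.
If $A$ has positive $p$-rank, the value $+\infty$ would follow from
Ledet's conjecture~\cite{Le} that $\ed\ZZ/p^n=n$, and even from the
unboundedness of these numbers; see~\cite{Shu} for recent work. Such a
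lower bound needs a global argument, because a torsor under a finite
$p$-group over a large field of characteristic $p$ has essential dimension
at most one \cite[Lemma~9.1]{RS}.

The usual global argument starts from a generic torsor over a purely
transcendental field and applies birational geometry to a field of
definition, as in~\cite{Du}. In low dimension it rests on the following
result.

\begin{theorem}[L\"uroth; Castelnuovo and Zariski~\cite{Za}]
\label{t.classical}
Let $k$ be algebraically closed and let
$k\subset K_0\subset K=k(x_1,\ldots,x_n)$. Then $K_0$ is purely
transcendental over $k$ if $\trdeg_kK_0=1$, or if $\trdeg_kK_0=2$ and
$K/K_0$ is separable.
\end{theorem}

Separability cannot be dropped here~\cite{Za,Shi}. However, a field of
definition may always be replaced by its algebraic closure in $K$, and
this removes every counterexample in which $K/K_0$ is finite. One might
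therefore hope that relatively algebraically closed fields of definition
behave as they do in characteristic zero. We show that they do not.

From now on, $k$ is algebraically closed of characteristic $p>0$. Let $A$
be an abelian variety of dimension $g\geq1$ over $k$, and let $N\geq2$ be
prime to $p$. Fix an isomorphism $A[N]\cong\mu_N^{2g}$ and put
$$K=k(x_1,\ldots,x_{2g},t_1,\ldots,t_g).$$
By the \emph{generic torsor of period $N$} we mean the image
$\xi\in\rH^1(K,A)$ of the Kummer class
$(x_1,\ldots,x_{2g})\in\rH^1(K,\mu_N^{2g})$. The $t_i$ are auxiliary
variables which do not enter into the definition of the class.

\begin{theorem}
\label{t.main}
The generic torsor $\xi$ of period $N$ has a field of definition
$K_0\subset K$ such that
\begin{enumerate}
\item $\trdeg_kK_0=\ed\xi=2g$;
\item $K_0$ is algebraically closed in $K$;
\item $K_0$ is the function field of a smooth projective variety of
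general type.
\end{enumerate}
The geometric genus of this variety can be made arbitrarily large.
\end{theorem}

This falls short of the question raised above. We do not decide whether
$\ed A$ is finite, and we obtain no new lower bound for it.
Theorem~\ref{t.main} shows that the natural first step towards such a
bound, passage to the relative algebraic closure, need not produce even a
separably uniruled variety.

We deduce the theorem from a statement about one explicit surface. For a
power $q>1$ of $p$, let $X_q\subset\PP^3$ be the closure of the affine
surface
\begin{equation}
\label{e.surface}
z^q-z=u^qv-uv^q.
\end{equation}
Up to sign and order, the partial derivatives of its homogeneous equation
are the $q$-th powers of the four coordinates. Thus $X_q$ is a smooth
surface of degree $q+1$, and it is of general type when $q\geq4$. The
group $T=(\FF_q^{\times})^2$ acts faithfully on $k(X_q)$ by
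$$(u,v,z)\longmapsto(\lambda u,\ \nu v,\ \lambda\nu z),
\qquad(\lambda,\nu)\in T.$$

\begin{theorem}
\label{t.closed}
Let $T$ act on the rational function field $k(a,b,t)$ by
$$(a,b,t)\longmapsto(\lambda^{-1}\nu a,\ \lambda^{-1}b,\ \nu t).$$
There is a $T$-equivariant $k$-embedding $k(X_q)\subset k(a,b,t)$ whose
image is algebraically closed in $k(a,b,t)$. More generally, for every
$g\geq1$, the product of $g$ copies of this embedding makes $k(X_q^g)$
algebraically closed in $k(a_i,b_i,t_i:1\leq i\leq g)$.
\end{theorem}

Section~\ref{s.first} obtains Theorem~\ref{t.main} from
Theorem~\ref{t.closed} by taking invariants. Section~\ref{s.second} proves
Theorem~\ref{t.closed} by writing down a two-parameter family of rational
curves on $X_q$, with one member for a general point and a general tangent
direction at that point. The variation of the tangent direction is what
prevents functions on $X_q$ from acquiring new $p$-th roots.

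\begin{remk}
The surface $X_q$ is projectively equivalent to the Fermat surface of
degree $q+1$, whose unirationality goes back to Shioda~\cite{Shi}; see
Cheng~\cite{Ch} for its geometry and for unirationality constructions.
Infinite families of rational curves on it were studied by
Ojiro~\cite{Oj}. What Theorem~\ref{t.closed} adds to unirationality is
relative algebraic closedness, together with equivariance for a linear
action. Three is the least possible number of variables when $q\geq4$,
since $k(X_q)$ is then not rational.
\end{remk}

\section{Theorem~\ref{t.closed} implies Theorem~\ref{t.main}}
\label{s.first}

The first lemma is the lower bound of~\cite{Br}, adapted to characteristic
$p$.

\begin{lemma}
\label{l.lower}
Every field of definition $K_1$ of $\xi$ satisfies $\trdeg_kK_1\geq2g$.
\end{lemma}
\begin{proof}
Let $\xi_1\in\rH^1(K_1,A)$ map to $\xi$. The group $\rH^1(K_1,A)$ is
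torsion, so $\xi_1$ lifts to some $\eta\in\rH^1(K_1,A[N'])$, where $N'$ is
a multiple of $N$. Since $K/k$ is purely transcendental, $A(K)=A(k)$, and
this group is divisible. Hence $\rH^1(K,A[N'])\to\rH^1(K,A)$ is injective,
and $\eta_K$ is the image of $(x_1,\ldots,x_{2g})$.

Let $M$ be the prime-to-$p$ part of $N'$. Extend the chosen isomorphism
$A[N]\cong\mu_N^{2g}$ to an isomorphism $A[M]\cong\mu_M^{2g}$. Projecting
$\eta$ to this factor of $A[N']$ gives elements
$y_1,\ldots,y_{2g}\in K_1^{\times}$ with
$$y_i\in x_i^{M/N}K^{\times M}.$$
Let $\omega:K^{\times}\to\ZZ^{2g}$ be the lexicographic valuation which is
trivial on $k(t_1,\ldots,t_g)$ and sends $x_i$ to the $i$-th basis vector.
The matrix with rows $(N/M)\,\omega(y_i)$ is integral and congruent to the
identity modulo $N$, so its determinant is non-zero. The $\omega(y_i)$ are
therefore linearly independent, and the $y_i$ are algebraically
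independent over $k$.
\end{proof}

\begin{lemma}
\label{l.general}
Let $m\geq1$, and suppose that $q\equiv1\pmod N$ and $q\geq(m+2)N+1$. Put
$H=\mu_N(k)^2\subset T$, and let $Y$ be a smooth projective surface with
function field $k(X_q)^H$. Then $Y$ is of general type and $p_g(Y)>m$.
\end{lemma}
\begin{proof}
The derivative of~\eqref{e.surface} with respect to $z$ is a non-zero
constant. By adjunction, $f\,du\wedge dv$ is therefore regular on $X_q$
for every polynomial $f(u,v,z)$ of degree at most $q-3$. In particular,
the $H$-invariant forms
\begin{equation}
\label{e.forms}
u^{Ni}v^{Nj}(uv)^{N-1}\,du\wedge dv,\qquad i,j\geq0,\quad i+j\leq m,
\end{equation}
are regular on $X_q$. Each is the pull-back of a rational $2$-form
$\theta$ on $Y$.

Let $D$ be a prime divisor of $Y$. Choose a prime divisor $D'$ over $D$ on
a smooth blow-up of $X_q$ which maps to $Y$, and let $e$ be its
ramification index. As $|H|$ is prime to $p$, the ramification is tame,
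and
$$0\leq\ord_{D'}\theta=e\ord_D\theta+e-1.$$
Hence $\ord_D\theta\geq0$. The forms~\eqref{e.forms} thus give more than
$m$ linearly independent regular forms on $Y$. Their ratios include $u^N$
and $v^N$, so the canonical map of $Y$ is generically finite.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{t.main} assuming Theorem~\ref{t.closed}.}
Given $m\geq1$, choose $q$, $H$ and $Y$ as in Lemma~\ref{l.general}. This
is possible because $N$ is prime to $p$. Theorem~\ref{t.closed} gives an
$H^g$-equivariant inclusion
$$F_g:=k(X_q^g)\ \subset\ L_g:=k(a_i,b_i,\tau_i:1\leq i\leq g),$$
where $\tau_i$ denotes the $i$-th copy of the variable $t$.

The characters of $a$ and $b$ identify $H$ with $\mu_N^2$, and $tb/a$ is
invariant. Setting
$$x_{2i-1}=a_i^N,\qquad x_{2i}=b_i^N,\qquad t_i=\tau_ib_i/a_i$$
therefore identifies $L_g^{H^g}$ with $K$, and the torsor $L_g/K$ with the
Kummer class $(x_1,\ldots,x_{2g})$.

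Put $K_0=F_g^{H^g}=k(Y^g)$. Since $H^g$ acts faithfully on $F_g$, the map
$F_g\otimes_{K_0}K\to L_g$ is a morphism of $H^g$-torsors, hence an
isomorphism. So $K_0$ is a field of definition of $\xi$. It has
transcendence degree $2g$, and Lemma~\ref{l.lower} gives~(1).

An element of $K$ algebraic over $K_0$ lies in $F_g$ by
Theorem~\ref{t.closed}. It is invariant under $H^g$, so it lies in $K_0$.
This proves~(2). Finally, $Y^g$ is of general type and
$p_g(Y^g)=p_g(Y)^g>m$ by Lemma~\ref{l.general}.
\qed

\section{Rational curves and the proof of Theorem~\ref{t.closed}}
\label{s.second}

Write $F=k(X_q)=k(u,v,z)$. The extension $F/k(u,v)$ is separable, so each
$f\in F$ has partial derivatives $f_u,f_v\in F$, and both vanish exactly
when $f\in F^p$. Let $\beta$ be an indeterminate and let $\Omega$ be the
perfect closure of $F(\beta)$. Define elements of $\Omega$ by
$$a=\beta^{1/q},\qquad s=(v+\beta u)^{1/q},\qquad
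c=s-v^q-\beta u^q,\qquad y=z-us.$$
The curves mentioned in the introduction are those on which $\beta$ and
$c$ are constant. Their slope $dv/du$ is $-\beta$.

In $F(a)$ we have $d(v+\beta u)=dv+\beta\,du\neq0$. So $s\notin F(a)$, and
hence $c\notin F(a)$. In particular $c\neq0$, and the element
$$b=\Bigl(\frac{a^q-a}{c}\Bigr)^{1/q^2}$$
does not belong to $k$. Finally, put
$$\varepsilon=b^{1-q},\qquad r=s-b^qy,\qquad w=r^q+b^{q^2}y,\qquad
t=w+\varepsilon r,$$
and let $L=k(a,b,t)\subset\Omega$.

\begin{lemma}
\label{l.rational}
We have
\begin{equation}
\label{e.relations}
y^q-y=cu,\qquad r+\varepsilon^qw=c+t^q,\qquad \varepsilon r+w=t.
\end{equation}
The field $L$ contains $c,r,w,y,s$ and is a purely inseparable extension
of $F(\beta)$. In particular, $a,b,t$ are algebraically independent over
$k$.
\end{lemma}
\begin{proof}
By~\eqref{e.surface},
$$y^q-y=u^qv-uv^q-u^q(v+\beta u)+us=u(s-v^q-\beta u^q)=cu.$$
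Next, $v=s^q-\beta u$ and $\beta^q-\beta=(a^q-a)^q=c^qb^{q^3}$. Hence
\begin{align*}
c&=s-s^{q^2}+(\beta^q-\beta)u^q\\
 &=s-s^{q^2}+b^{q^3}(y^{q^2}-y^q)\\
 &=s-r^{q^2}-b^{q^3}y^q\\
 &=s-w^q.
\end{align*}
On the other hand, $s=r+b^qy=r+\varepsilon^q(w-r^q)$. Comparing the two
expressions for $s$ gives
$$r+\varepsilon^qw=c+(w+\varepsilon r)^q=c+t^q.$$
The third relation in~\eqref{e.relations} is the definition of $t$.

The field $L$ contains $\beta=a^q$, $c=(a^q-a)b^{-q^2}$ and $\varepsilon$.
The last two relations in~\eqref{e.relations} form a linear system over
$L$ for $r$ and $w$. Its determinant $1-\varepsilon^{q+1}=1-b^{1-q^2}$ is
non-zero because $b\notin k$. So $r,w\in L$. It follows in turn that $L$
contains
\begin{gather*}
y=b^{-q^2}(w-r^q),\qquad s=r+b^qy,\qquad u=(y^q-y)/c,\\
v=s^q-\beta u,\qquad z=y+us.
\end{gather*}
Thus $F(\beta)\subset L\subset\Omega$, and $\trdeg_kL=3$.
\end{proof}

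\begin{lemma}
\label{l.derivative}
Let $\partial$ be the derivation $\partial/\partial t$ of $L=k(a,b,t)$.
Then $\partial u\neq0$ and $\partial v=-\beta\,\partial u$.
\end{lemma}
\begin{proof}
The derivation $\partial$ kills $\beta$, $b$, $c$, $\varepsilon$ and all
$q$-th powers of elements of $L$. Differentiating the last two relations
in~\eqref{e.relations} gives
$\partial w=(1-\varepsilon^{q+1})^{-1}\neq0$. From $w=r^q+b^{q^2}y$ and
$cu=y^q-y$ we get
$$\partial w=b^{q^2}\partial y=-b^{q^2}c\,\partial u,$$
so $\partial u\neq0$. The second assertion follows from $v+\beta u=s^q$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{t.closed}.}
We use the inclusion $F\subset L$ of Lemma~\ref{l.rational}. Let
$(\lambda,\nu)\in T$ multiply $\beta$ by $\lambda^{-1}\nu$. The resulting
action on $F(\beta)$ extends uniquely to $\Omega$. Because
$\lambda,\nu\in\FF_q$, taking the $q$-th power or $q$-th root of an
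eigenvector does not change its character. The definitions now give the
following characters.
$$
\begin{array}{c|ccccc}
\text{element}&a&b&\varepsilon&y&s,\,c,\,r,\,w,\,t\\ \hline
\text{character}&\lambda^{-1}\nu&\lambda^{-1}&1&\lambda\nu&\nu
\end{array}
$$
So $L$ is stable under $T$, with the action stated in the theorem.

Take $g$ independent copies of the construction, distinguished by
subscripts, and write
$$F_g=k(X_q^g)\subset L_g=k(a_i,b_i,t_i:1\leq i\leq g).$$
By Lemma~\ref{l.rational}, $L_g$ is purely inseparable over
$F_g(\beta_1,\ldots,\beta_g)$, and the $\beta_i$ are algebraically
independent over $F_g$. We claim that
\begin{equation}
\label{e.powers}
F_g\cap L_g^p=F_g^p.
\end{equation}
Let $f\in F_g\cap L_g^p$. The $u_i$ and $v_i$ form a separating
transcendence basis of $F_g/k$. By the chain rule and
Lemma~\ref{l.derivative},
$$0=\frac{\partial f}{\partial t_i}
=(f_{u_i}-\beta_if_{v_i})\,\frac{\partial u_i}{\partial t_i},
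\qquad\frac{\partial u_i}{\partial t_i}\neq0.$$
Here $f_{u_i}$ and $f_{v_i}$ lie in $F_g$, over which $\beta_i$ is
transcendental. Hence $f_{u_i}=f_{v_i}=0$ for every $i$. Since $k$ is
perfect, $f\in F_g^p$, which proves~\eqref{e.powers}.

Finally, let $h\in L_g$ be algebraic over $F_g$. Some power $h^{p^e}$ lies
in the purely transcendental extension $F_g(\beta_1,\ldots,\beta_g)$.
Being algebraic over $F_g$, it lies in $F_g$. Applying~\eqref{e.powers}
$e$ times, we find that $h\in F_g$. Thus $F_g$ is algebraically closed in
$L_g$.
\qed

\end{document}
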